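\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem*{jani}{Janiszewski's Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathcal{H}^1}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A Short Proof of the Generalized Continuity Theorem]{A Short Proof of the Continuity Theorem for Infinitely Connected Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ map a generalized Jordan domain $U$ conformally onto a domain $\Omega$. Assume that (1) the non-degenerate components of $\partial\Omega$ form a countable family with summable diameters, and (2) for one of the two domains, the set of point boundary components has $\sigma$-finite linear measure. Luo and Yao showed that $\varphi$ has a continuous extension to $\overline U$ exactly when all components of $\partial\Omega$ are locally connected. We give a short proof of their theorem in full generality. It consists of a length--area estimate and a separation argument at a single complementary component. The only theorem of plane topology that it quotes is Janiszewski's. It needs neither Property S, nor the structure of Peano compacta, nor Riemann maps, and it proves Carath\'eodory's Continuity Theorem along the way.
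\end{abstract}

\maketitle

\section{Introduction}

A domain $U\subset\hC$ is a {\bf generalized Jordan domain} if the non-degenerate components of $\partial U$ are Jordan curves, which are either finite in number or form a sequence with diameters tending to zero. There may be uncountably many point components. Luo and Yao \cite{LY} found conditions under which a conformal homeomorphism $\varphi:U\to\Omega\subset\hC$ of such a domain extends continuously to $\overline U$. The purpose of this note is to prove their theorem by a short and elementary argument.

The models for such results are two classical theorems on the unit disk $\mathbb D$. The first is due to Carath\'eodory \cite{Car-a}, the second to Osgood and Taylor \cite{OT} and to Carath\'eodory \cite{Car-b}.

\begin{Thm}[{\bf Continuity Theorem}]\label{CT}
A conformal map of $\mathbb D$ onto $\Omega$ extends continuously to $\overline{\mathbb D}$ exactly when $\partial\Omega$ is locally connected.
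\end{Thm}

\begin{Thm}[{\bf OTC Theorem}]\label{OTC}
If $\partial\Omega$ is a Jordan curve, this extension is a homeomorphism of $\overline{\mathbb D}$ onto $\overline\Omega$.
\end{Thm}

For infinitely connected domains, versions of Theorem \ref{OTC} were obtained in work on the uniformization and rigidity of circle domains \cite{HS93,HS94,Sch95,NY}. They concern cofat domains, whose complementary components are uniformly thick in the sense of area. Luo and Yao replace cofatness by the two hypotheses below, in which diameters and the linear (Hausdorff) measure $\HH$ are spherical.

\smallskip\noindent
{\bf (Assumption 1)}. The non-degenerate components $P_n$ of $\partial\Omega$ are at most countable in number, and $\sum_n\diam P_n<\infty$.

\smallskip\noindent
{\bf (Assumption 2)}. For at least one of $\partial U$ and $\partial\Omega$, the union of the point components has $\sigma$-finite linear measure.

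\smallskip
Neither hypothesis can be dropped \cite[\S1 and \S5]{LY}. Here is the main theorem of \cite{LY}. It combines Theorems 1, 2, 4.6 and 4.9 of that paper.

\begin{main-theorem}[{\bf Generalized Continuity Theorem}]\label{main}
Let $\varphi:U\to\Omega$ be a conformal homeomorphism, where $U$ is a generalized Jordan domain and Assumptions 1 and 2 hold. Then $\varphi$ has a continuous extension $\overline\varphi:\overline U\to\overline\Omega$ if and only if each component of $\partial\Omega$ is locally connected.
\end{main-theorem}

Under Assumption 1, the last condition says precisely that $\partial\Omega$ is a Peano compactum in the sense of \cite{LY}. Applying Theorem \ref{main} in both directions, we also recover \cite[Theorem 3]{LY}.

\begin{main-theorem}[{\bf Generalized OTC Theorem}]\label{main-otc}
Let $\varphi:U\to\Omega$ be a conformal homeomorphism between generalized Jordan domains, and let Assumptions 1 and 2 hold. Then $\varphi$ extends to a continuous surjection $\overline U\to\overline\Omega$. If the non-degenerate components of $\partial U$ also have summable diameters, then this extension is a homeomorphism, and is the restriction of a homeomorphism of $\hC$.
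\end{main-theorem}

To our knowledge, the only published proof of the whole of Theorem \ref{main} is the original one. It has four stages. Firstly, a domain is shown to have Property S exactly when its boundary is a Peano compactum, using the theory of planar compacta from \cite{LLY}. Secondly, this yields an extension criterion in the spirit of Arsove \cite{Ars}. Thirdly, the criterion is checked for circle domains, once for each alternative in Assumption 2, by enclosing boundary components in Jordan curves (Zoretti's Theorem) and forming finite chains. Finally, a Jordan boundary curve is turned into a circle by a Riemann map, which requires Theorem \ref{OTC}.

The closest later result is due to Ntalampekos \cite[Theorem 1.2]{Nta}. He needs only square summable diameters and a weaker condition on the point components of $\partial U$, but he assumes that $U$ is cofat and that $\Omega$ is a generalized Jordan domain. His proof rests on his theories of CNED sets and of packing-conformal maps. He notes, without details, that these techniques extend to the setting of \cite{LY}.

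Our proof uses the set-valued extension $\Phi$ of $\varphi$, which sends each complementary component of $U$ to the corresponding one of $\Omega$. The point is that $\Phi$ and its inverse preserve connectedness, so that $\Phi$ preserves {\em separation}. Hence, at a given boundary point, the textbook proof of Theorem \ref{CT} can be run as though only one complementary component were present. The others contribute only two error terms to a length estimate. The first, second and fourth stages above are replaced by the two short arguments of Subsection \ref{ss:limit}. The chains of the third stage are replaced by the single inequality \eqref{diam}. None of the extension theorems mentioned so far is assumed.

\begin{remark*}
The tools are known; our contribution is the shorter route. The combination of Wolff's length--area lemma with Janiszewski's Theorem, and the selection of one separating arc from a circle, come from the simply connected theory as presented by Pommerenke \cite[Chapter 2]{Pom}. Charging a curve with the diameters of the components that it crosses goes back to He and Schramm \cite{HS94,Sch95}. The set function $\Phi$, and the estimation of its images by Hausdorff content, appear in \cite[\S\S2--3]{Nta}. The two halves of Lemma \ref{null} follow \cite[Lemma 1.3]{HS94} and \cite[Lemma 4.8]{LY}. We prove all of these steps below. The list of conditions equivalent to Property S in \cite[Theorem 4]{LY} is a separate result, which we neither use nor reprove.
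\end{remark*}

Section \ref{s:top} contains the topological part of the argument, valid for arbitrary homeomorphisms. Section \ref{s:conf} contains the length estimate and the proofs for Theorems \ref{main} and \ref{main-otc}.

\section{On Separation under Homeomorphisms of Planar Domains}\label{s:top}

The goal of this section is Theorem \ref{limit}, a criterion for a homeomorphism $\varphi:U\to\Omega$ between domains in $\hC$ to have a limit at a boundary point.

After rotating both spheres, we assume for the rest of the paper that
\[
\infty\in U\qquad\text{and}\qquad\varphi(\infty)=\infty.
\]
The complements of $U$ and $\Omega$ are then compact subsets of $\mathbb C$, on which the spherical and Euclidean metrics are comparable. From now on we use the Euclidean metric.

A compact set {\bf separates} two points of its complement in $\hC$ if they lie in different components of that complement. We quote one classical result; see \cite[\S1.1]{Pom} or \cite[\S61]{Kur}.

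\begin{jani}
Let $K,K'\subset\hC$ be compact, with $K\cap K'$ connected or empty. If two points outside $K\cup K'$ are separated neither by $K$ nor by $K'$, then they are not separated by $K\cup K'$.
\end{jani}

\subsection{The Correspondence between Holes}
A {\bf hole} of a domain is a component of its complement in $\hC$. Given a bijection $H\mapsto H^*$ from the holes of $U$ to those of $\Omega$, put
\[
\Phi(z)=\begin{cases}\{\varphi(z)\}&\text{if } z\in U,\\ H^*&\text{if $z$ lies in the hole $H$,}\end{cases}
\qquad\quad \Phi(S)=\bigcup_{z\in S}\Phi(z).
\]
Define $\Psi$ in the same way from $\varphi^{-1}$ and the inverse bijection. Then $w\in\Phi(z)$ if and only if $z\in\Psi(w)$. So, for all $S,T\subset\hC$,
\begin{equation}\label{dual}
\Phi(S)\cap T=\emptyset\iff S\cap\Psi(T)=\emptyset .
\end{equation}

The next lemma is standard; compare \cite{HS93}, \cite[Proposition 3.1]{NY} and \cite[\S3]{Nta}. Its proof is included for completeness.

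\begin{lemm}\label{holes}
There is a bijection $H\mapsto H^*$ for which the following hold.
\begin{itemize}
\item[(a)] $\Phi$ and $\Psi$ send connected sets to connected sets and compact sets to compact sets.
\item[(b)] The components of $\partial U$ are the sets $\partial H$, and those of $\partial\Omega$ are the sets $\partial H^*$. If $\varphi$ has a continuous extension $\overline\varphi$ to $\overline U$, then $\overline\varphi(\partial H)=\partial H^*$.
\end{itemize}
\end{lemm}

\begin{proof}
Exhaust $U$ by nonempty compact sets $K_n\subset\operatorname{int}K_{n+1}$, and $\Omega$ by the sets $\varphi(K_n)$. A component $V$ of $\hC\setminus K_n$ meets $U$, since $\emptyset\ne\partial V\subset K_n$. By Janiszewski's Theorem for the disjoint sets $K_n$ and $\hC\setminus U$, the sets $V\cap U$ are exactly the components of $U\setminus K_n$. The same holds in $\Omega$. Hence the rule
\[
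V^*\cap\Omega=\varphi(V\cap U)
\]
defines a bijection $V\mapsto V^*$ from the components of $\hC\setminus K_n$ to those of $\hC\setminus\varphi(K_n)$. It matches decreasing sequences $V_1\supset V_2\supset\cdots$, with one component for each $n$, with decreasing sequences $V_1^*\supset V_2^*\supset\cdots$.

In such a sequence $\overline{V_{n+1}}\subset V_n$, so $\bigcap V_n=\bigcap\overline{V_n}$ is a continuum outside $U$. It is a hole, because the hole containing it lies in every $V_n$. Each hole $H$ arises from exactly one sequence, and we set $H^*=\bigcap V_n^*$. This is a bijection, and $\Phi(V_n)\subset V_n^*$.

(a) If $W$ is open, then so is $W^\sharp=\{z:\Phi(z)\subset W\}$. This is clear at points of $U$. If $H\subset W^\sharp$, then $\overline{V_n^*}\subset W$ for large $n$, so $W^\sharp$ contains the neighborhood $V_n$ of $H$.

If $\Phi(S)$ is disconnected, it is covered by disjoint open sets $W_1,W_2$ that both meet it. Each $\Phi(z)$ is connected, so $W_1^\sharp$ and $W_2^\sharp$ disconnect $S$. If $T$ is compact, then by \eqref{dual} the complement of $\Psi(T)$ is the open set $(\hC\setminus T)^\sharp$. The other two assertions follow by symmetry.

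(b) A point of $H\setminus\overline U$ is interior to $H$. Therefore
\[
\partial H=H\cap\partial U=H\cap\overline U=\bigcap_n\overline{V_n\cap U}.
\]
This is a decreasing intersection of continua, so it is connected. As each connected subset of $\partial U$ lies in one hole, the sets $\partial H$ are the components of $\partial U$. The same applies to $\partial H^*=\bigcap_n\overline{\varphi(V_n\cap U)}$. Finally, a continuous map commutes with decreasing intersections of compact sets, which gives $\overline\varphi(\partial H)=\partial H^*$.
\end{proof}

We fix this bijection. A compact subset of $\mathbb C$ has the same diameter as its boundary, so Assumptions 1 and 2 may be read with holes in place of boundary components.

\subsection{Existence of a Limit at a Boundary Point}\label{ss:limit}
Fix a hole $H$ of $U$ whose boundary is a point or a Jordan curve, and fix $z_0\in\partial H$. Write $C_r=\{z:|z-z_0|=r\}$.

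\begin{theo}\label{limit}
Suppose that $\partial H^*$ is locally connected and that
\begin{itemize}
\item[$(*)$] for every $\delta>0$ there is $r>0$ such that $\diam\Phi(A)<\delta$ for all components $A$ of $C_r\setminus H$.
\end{itemize}
Then $\varphi(z)$ has a limit as $z\to z_0$ in $U$.
\end{theo}

We first cut off $z_0$ by a single component of $C_r\setminus H$. For circle domains this step is obvious.

\begin{lemm}\label{arc}
For every $r>0$ there are a component $A$ of $C_r\setminus H$ and an open disk $N$ centered at $z_0$ such that the compact set $H\cup A$ separates each point of $N\cap U$ from $\infty$.
\end{lemm}

\begin{proof}
Choose a closed arc $J\subset\partial H\setminus\{z_0\}$ that contains $\partial H\cap C_r$; if $H$ is a point, take $J=\emptyset$. Let $N$ be an open disk centered at $z_0$ that misses $J\cup C_r$. Two points of $N\cap U$ are separated neither by $\partial H$ nor by $J\cup C_r$, and these two sets intersect in $J$. By Janiszewski's Theorem, $N\cap U$ lies in one component of $\hC\setminus(\partial H\cup C_r)$. That component meets $U$ and misses $\partial H$, so it misses $H$ as well as $C_r$. It therefore suffices to find $A$ for one point $z\in N\cap U$.

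Join $z$ to $\infty$ by a path $\gamma\subset U$. The compact set $\gamma\cap C_r$ is covered by finitely many components $A_1,\dots,A_m$ of $C_r\setminus H$. Put $A_0=C_r\setminus(A_1\cup\dots\cup A_m)$. The sets $H\cup A_j$, $0\le j\le m$, are compact, any two of them intersect in $H$, and their union $H\cup C_r$ separates $z$ from $\infty$. By Janiszewski's Theorem and induction, one of them separates $z$ from $\infty$. It is not $H\cup A_0$, which misses $\gamma$.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{limit}}]
Let $\epsilon>0$. Cover $\partial H^*$ by connected, relatively open sets of diameter less than $\epsilon$, and let $\delta\in(0,\epsilon)$ be a Lebesgue number of this cover. Take $r$ from $(*)$, and then $A$ and $N$ from Lemma \ref{arc}.

Put $E=\overline{\Phi(A)}$, so that $\diam E<\delta$. Since $\Phi(A)$ misses $H^*$, we have $E\cap H^*\subset\partial H^*$. If $E\cap H^*$ is empty, let $L=\emptyset$. Otherwise the choice of $\delta$ gives a continuum $L\subset\partial H^*$ that contains $E\cap H^*$ and has $\diam L<\epsilon$. In both cases the compact set $M=E\cup L$ satisfies
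\[
\diam M<2\epsilon,\qquad M\cap H^*=L,\qquad \Phi(H\cup A)\subset M\cup H^*.
\]

We claim that $\varphi(N\cap U)$ lies in the convex hull of $M$. Suppose that $z\in N\cap U$ and that $\varphi(z)$ lies outside this hull. Then neither $M$ nor $H^*$ separates $\varphi(z)$ from $\infty$. By Janiszewski's Theorem, some connected set $T$ contains both points and misses $M\cup H^*$. By Lemma \ref{holes}(a) and \eqref{dual}, the set $\Psi(T)$ is connected and misses $H\cup A$. As it contains $z$ and $\infty$, this contradicts Lemma \ref{arc}.

Thus $\diam\varphi(N\cap U)<2\epsilon$, and the limit exists by Cauchy's criterion.
\end{proof}

\section{The Generalized Continuity and OTC Theorems}\label{s:conf}

Throughout this section $\varphi$ is conformal, $U$ is a generalized Jordan domain, and Assumptions 1 and 2 hold. We verify $(*)$ and then deduce the two main theorems.

\subsection{The Length Estimate}
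Keep the notation $H$, $z_0$, $C_r$ of Subsection \ref{ss:limit}.

\begin{theo}\label{small}
Condition $(*)$ holds.
\end{theo}

Let $Y$ be the union of the point holes of $\Omega$. Assumption 2 enters only through the next lemma.

\begin{lemm}\label{null}
For almost every $r>0$ we have $\HH(Y\cap\Phi(C_r))=0$.
\end{lemm}

\begin{proof}
Suppose first that the union of the point holes of $U$ has $\sigma$-finite linear measure. A set $Z\subset\mathbb C$ with $\HH(Z)<\infty$ meets almost every $C_r$ in a finite set. Indeed, for each $k$ cover $Z$ by countably many compact sets of diameter less than $1/k$, whose diameters add up to at most $\HH(Z)+1$. If $n_k(r)$ of these sets meet $C_r$, then
\[
\int_0^\infty n_k(r)\,dr\le\HH(Z)+1\qquad\text{and}\qquad \#(Z\cap C_r)\le\liminf_{k\to\infty}n_k(r),
\]
and Fatou's Lemma applies. Since $U$ has only countably many non-degenerate holes, it follows that almost every $C_r$ meets only countably many holes. For such $r$ the set $Y\cap\Phi(C_r)$ is countable.

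Suppose next that $Y$ has $\sigma$-finite linear measure. Let $Y'$ consist of those $w\in Y$ for which $\Psi(w)$ is a single point. Then $Y\setminus Y'$ is countable, and the sets $Y'\cap\Phi(C_r)$, $r>0$, are pairwise disjoint by \eqref{dual}. They are Borel sets, because $\Phi(C_r)$ is compact and $Y$ is $\hC\setminus\Omega$ with countably many holes removed. Among disjoint Borel subsets of a set of $\sigma$-finite measure, only countably many can have positive measure.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{small}}]
List as $H_1,H_2,\dots$ the holes of $U$, other than $H$, that correspond to non-degenerate holes of $\Omega$. Put
\[
\Lambda(r)=\int_{C_r\cap U}|\varphi'(z)|\,|dz|,\qquad s(r)=\sum_{n:\,H_n\cap C_r\ne\emptyset}\diam H_n^* .
\]
Let $A$ be a component of $C_r\setminus H$. The set $\Phi(A)$ is covered by $\varphi(C_r\cap U)$, the holes $H_n^*$ that occur in $s(r)$, and $Y\cap\Phi(C_r)$. It is connected, so its orthogonal projection to any line is an interval. The length of this interval is at most the sum of the outer measures of the projections of the covering sets. Hence
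\begin{equation}\label{diam}
\diam\Phi(A)\le\Lambda(r)+s(r)+\HH\big(Y\cap\Phi(C_r)\big).
\end{equation}

Let $\delta>0$. Each $H_n$ is at a positive distance from $z_0$, and $\sum_n\diam H_n^*<\infty$. So there is $\rho>0$ with $s(r)<\delta/2$ for all $r<\rho$. By the Cauchy--Schwarz inequality,
\[
\int_0^\rho\frac{\Lambda(r)^2}{r}\,dr\le2\pi\int_0^\rho\!\int_{C_r\cap U}|\varphi'(z)|^2\,|dz|\,dr
=2\pi\operatorname{Area}\varphi\big(U\cap\{|z-z_0|<\rho\}\big).
\]
The last image is bounded, since $\varphi^{-1}$ is continuous at $\infty$ and fixes it. As $\int_0^\rho dr/r=\infty$, we must have $\Lambda(r)<\delta/2$ on a subset of $(0,\rho)$ of positive measure. By Lemma \ref{null}, this subset contains an $r$ for which the last term of \eqref{diam} vanishes. For that $r$, all components $A$ satisfy $\diam\Phi(A)<\delta$.
\end{proof}

\subsection{Continuous Extension}

\begin{proof}[{\bf Proof for Theorem \ref{main}}]
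Suppose that all components of $\partial\Omega$ are locally connected. By Lemma \ref{holes}(b) and Theorem \ref{small}, Theorem \ref{limit} applies at every $z_0\in\partial U$. So $\varphi$ has a limit at every point of $\overline U$, and these limits define a continuous extension.

Conversely, suppose that $\overline\varphi$ exists. By Lemma \ref{holes}(b), every component of $\partial\Omega$ is a continuous image of a point or of a Jordan curve. Hence it is locally connected.
\end{proof}

\begin{rema}
We never used that the boundary curves of $U$ shrink to zero, and only two boundary components entered the topological argument. So we have proved slightly more. Let $U$ be any domain with at most countably many non-degenerate boundary components, let $\varphi:U\to\Omega$ be conformal, and let Assumptions 1 and 2 hold. If one component of $\partial U$ is a point or a Jordan curve, and the corresponding component of $\partial\Omega$ is locally connected, then $\varphi$ has a limit at each point of the former.
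\end{rema}

\subsection{Homeomorphic Extension}
For the last assertion of Theorem \ref{main-otc}, and only there, we use the Jordan--Sch\"onflies Theorem \cite{Moi}: a Jordan curve in $\mathbb C$ has one bounded and one unbounded complementary domain, and each homeomorphism between two such curves extends to a homeomorphism between the closed bounded regions that they enclose.

\begin{proof}[{\bf Proof for Theorem \ref{main-otc}}]
Theorem \ref{main} gives $\overline\varphi$. Its image is compact and contains $\Omega$, so it equals $\overline\Omega$. Now let the boundary curves of $U$ have summable diameters. Since Assumption 2 is symmetric, Theorem \ref{main} also extends $\varphi^{-1}$. The two extensions are inverse to each other on dense sets, hence everywhere.

A non-degenerate hole of either domain is the closed bounded region enclosed by its boundary curve, since the domain lies on the unbounded side. For each such hole $H$ of $U$, extend $\overline\varphi:\partial H\to\partial H^*$ to a homeomorphism $H\to H^*$. This yields a bijection $F$ of $\hC$ that is continuous on $\overline U$ and on each hole.

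To see that $F$ is continuous, we pass to subsequences and need only consider points $z_k\to z$ lying in pairwise distinct holes $H_k$. Pick $\zeta_k\in\partial H_k$. Both $\diam H_k$ and $\diam H_k^*$ tend to zero. Thus $\zeta_k\to z$ in $\overline U$ and $\lim F(z_k)=\lim\overline\varphi(\zeta_k)=F(z)$. Being a continuous bijection of $\hC$, the map $F$ is a homeomorphism.
\end{proof}

\end{document}
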